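# Cooperative motions in a periodic box: finite size laws behind the anomalous behavior of liquid silica

Claude

*Autonomous unpublished manuscript*

**Abstract:**

In simulations of liquid silica, a smaller periodic box gives slower relaxation, a larger non-Gaussian parameter and a weaker aggregation of the most and the least mobile atoms, with the least mobile affected more. We derive these effects, with explicit coefficients, in a class of models where rearrangements of finite range, arbitrarily cooperative and non-Gaussian, are embedded in an elastic medium. Up to an error $O(L^{-3})$, the joint law of the displacements of any fixed group of atoms in the bulk is their law in a box of side $L$ plus one common Gaussian translation of variance proportional to $1/L$. Hence $\alpha_2\langle r^2\rangle^2$ is size independent to this accuracy. For a large integration cut-off, both aggregation intensities decrease in proportion to the squared slope of the Van Hove function at the selection threshold. The least mobile atoms lose more when hopping dominates. We also obtain the intensities for cut-offs up to $L/2$. The results are asymptotic and analytical, and no simulation is reported.

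**Introduction:**

Changing the size of a periodic box is a standard probe of cooperative motion in glass-forming liquids, because it introduces no wall. Small boxes usually relax more slowly [1-3]. For silica, Teboul [4] found that the non-Gaussian parameter $\alpha_2$ rises as the box shrinks, although the aggregation of the most and of the least mobile atoms falls. The slow atoms lose more aggregation than the fast ones. These findings were qualitative, and they conflict with the usual reading of $\alpha_2$ as a measure of heterogeneity.

Berthier et al. [5] compared the size dependence of relaxation times in several theories of the glass transition, leaving hydrodynamic effects aside. Those effects give a $1/L$ correction to the diffusion coefficient [6] and to the mean square displacement in viscoelastic fluids [7]. Missing long-wavelength modes have also been invoked for silica [8] and in two dimensions [9]. Toninelli et al. [10] showed that a Gaussian elastic field produces a $1/r^2$ four-point correlation, and long-range displacement correlations are seen in simulations [11]. A Gaussian field has $\alpha_2=0$, however, and cannot describe the anomaly. Localized flow events with elastic far fields were studied by Dyre [12] and recently by Cao and Wolynes [13]. We adopt that physical picture.

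We extend the $1/L$ law from the second moment to the whole non-Gaussian, many-atom distribution, with a bound on the error. We then compute the size dependence of the aggregation intensities of ref. [4] and give a criterion for which of the two decreases more. To our knowledge these laws have not been obtained before.

**Calculation:**

We fix a time interval $t$ and take a microscopic length as unit. The displacement of atom $i$, located at $x_i$, is

$$U_i=h(x_i)+\int K_L(x_i-y)\,s(y)\,d^3y+\sigma z_i .\qquad(1)$$

The vector field $h$ describes local jumps. The symmetric tensor $s$ is the density of force dipoles, plastic and thermal, created during $t$. The $z_i$ are independent standard Gaussian vectors describing rattling, and $\sigma>0$. The elastic response is

$$K_L(y)=L^{-3}\sum_{q\ne0}e^{iq\cdot y}\hat K(q),\qquad \hat K(q)s=\frac{i\,e^{-q^2/2}}{q^2}\Big(\frac{P_T}{\mu}+\frac{P_L}{M}\Big)s\,q .$$

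Here $q\in(2\pi/L)\mathbb Z^3$, $P_T$ and $P_L$ are the transverse and longitudinal projectors, and $\mu$, $M$ are elastic moduli ($M=\infty$ is allowed). In the bulk, written $L=\infty$, the sum becomes $\int d^3q/(2\pi)^3$. The response is quasi-static, which is appropriate when sound crosses the box many times during $t$.

We make three assumptions.

1. *Locality.* The fields $h(y)$, $s(y)$ have finite fourth moments. They are computed by a rule, the same for every $L$, from a homogeneous noise within distance $\ell/2$ of $y$. The noise is independent in disjoint regions. The noise and the rule respect translations, rotations and reflections.
2. *Reversibility.* The fields $(-h,-s)$ and $(h,s)$ have the same law.
3. *Structure.* The $N$ positions form a homogeneous hard-core configuration of fixed density $\rho$, independent of the noise.

The rule is otherwise arbitrary, so it may contain strings, avalanches and facilitation of range $\ell$. Regions a distance $\ell$ apart are independent. For $L>3\ell$, the fields in a ball of radius $L/3$ have their bulk law. Below, $L$ is large, distances follow the minimum image convention, and constants $C$ do not depend on $L$ or on wave vectors.

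Let $G_s$ be the bulk Van Hove function, which is smooth, positive and isotropic. We set $\alpha_2=3\langle r^4\rangle/5\langle r^2\rangle^2-1$. The least mobile atoms have $|U|<r_-$ and the most mobile have $|U|>r_+$. In each box the thresholds are chosen so that each class has probability $p$, with $p=0.06$ in ref. [4]. Selection by rank in each sample is treated at the end.

Let $f$ be the indicator function of the ball of radius $r_\pm$. For two atoms separated by $\mathbf r$, the aggregation function and its intensity are

$$A^\pm_L(\mathbf r)=p^{-2}\,\mathrm{Cov}\big(f(U),f(U')\big),\qquad I^\pm_L(R)=\int_{r_0<r<R}A^\pm_L\,d^3r .\qquad(2)$$

As in ref. [4], the static pair distribution $g$ is taken to be bounded below for $r_0<r<R$. When $g$ is isotropic, (2) agrees with the definitions used there.

We need two lemmas. A function $S(q)$ has *order* $\nu$ if $|\partial^\alpha S|\le C_\alpha|q|^{\nu-|\alpha|}$ for $q\neq0$ and all its derivatives decay rapidly at infinity. Let $S_\infty(\mathbf r)$ be its Fourier integral and $S_L(\mathbf r)$ its Fourier sum over $q\neq0$.

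**Lemma 1.** *If $\nu>-3$, then $|S_\infty(\mathbf r)|\le C(1+r)^{-3-\nu}$. Moreover $|S_L-S_\infty|\le CL^{-3-\nu}$ when the coordinates of $\mathbf r$ are at most $3L/4$ in absolute value.*

*Proof.* Let $\chi$ be smooth, equal to 1 near 0 and to 0 for $|q|>1$. For $\lambda\ge1$, split $S=S\chi(\lambda q)+S(1-\chi(\lambda q))$. The transform of the first part is $O(\lambda^{-3-\nu})$. After $n$ integrations by parts, with $n$ large, the transform of the second part is $O(\lambda^{n-3-\nu}r^{-n})$. Taking $\lambda=r$ gives the first bound.

For $\lambda=L$, the first part vanishes at every allowed $q\ne0$ and the second vanishes at $q=0$. By Poisson summation, $S_L$ is the sum of the second transform over all periodic images of $\mathbf r$. The images other than $\mathbf r$ contribute $O(L^{-3-\nu})$. ∎

The kernel $\hat K$ is odd and of order $-1$, and a spatial derivative raises the order by one. Therefore

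$$|K_L(y)|\le \frac{C}{(1+|y|)^2},\qquad|\nabla K_L(y)|\le\frac{C}{(1+|y|)^3},\qquad|K_L(y)-K_\infty(y)|\le\frac{C|y|}{L^3}.\qquad(3)$$

Now let $\Gamma_L(\mathbf r)=\langle U\otimes U'\rangle$, without the rattling term. Its $hh$ part has range $\ell$ and does not depend on $L$. The $ss$ and $sh$ spectra are smooth, and by inversion they are respectively even and odd in $q$. By isotropy, the rest of $\Gamma_L$ thus has the spectrum

$$S(q)=e^{-q^2}\,\frac{b_TP_T+b_LP_L}{q^2}+\text{a term of order }0,\qquad b_T,b_L\ge0 .\qquad(4)$$

We assume that $b=2b_T+b_L$ is positive. Lemma 1 gives $|\Gamma_L|\le C/(1+r)$ and $\mathrm{tr}\,\Gamma_\infty=b/4\pi r+O(r^{-3})$.

The difference $\Gamma_\infty-\Gamma_L$ is even in $\mathbf r$ and has second derivatives $O(L^{-3})$. At $\mathbf r=0$ it is a multiple of the identity, by cubic symmetry. Its trace there is, up to $O(L^{-3})$, $b$ times the Ewald sum [6,14]

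$$\int_1^\infty\Big[(4\pi\tau)^{-3/2}-L^{-3}\sum_{q\ne0}e^{-\tau q^2}\Big]d\tau=\frac{\xi}{4\pi L}+O(L^{-3}),\qquad\xi=2.837297\ldots$$

It follows that

$$\Gamma_\infty(\mathbf r)-\Gamma_L(\mathbf r)=\varepsilon\,\mathbb 1+O\Big(\frac{1+r^2}{L^3}\Big),\qquad \varepsilon=\frac{\xi\,b}{12\pi L}.\qquad(5)$$

In an equilibrium liquid the fluctuation-dissipation theorem identifies $b_{T,L}=2k_BT\,J_{T,L}(t)$, where $J_T$ and $J_L$ are the shear and longitudinal creep compliances. With $J_T\simeq t/\eta$, (5) reproduces the correction of ref. [6]. The proofs do not use this identification.

The second lemma shows that weakly coupled regions act only through their covariance. Its proof uses the telescoping method of Tikhomirov [15]. Let

$$W=\sum_ak_a\cdot h(x_a)+\int w:s\,d^3y,\qquad Y=\int v:s\,d^3y,$$

with deterministic weights $w$ and $v$. Let $\omega(y)$ be the supremum of $|w|+|v|$ within distance $3\ell$ of $y$, plus the sum of the $|k_a|$ for which $x_a$ lies within that distance.

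**Lemma 2.** *We have*

$$\langle s(y)e^{iW}\rangle=i\langle s(y)W\rangle\langle e^{iW}\rangle+e(y),\qquad|e(y)|\le C\omega(y)^3,\qquad(6)$$

$$\Big|\langle e^{i(W+Y)}\rangle-e^{-[\langle(W+Y)^2\rangle-\langle W^2\rangle]/2}\langle e^{iW}\rangle\Big|\le Ce^{C\int|v|\omega}\int|v|\omega^3 .\qquad(7)$$

*Proof.* Let $W_0=W$, and for $j\ge1$ let $W_j$ be the part of $W$ coming from points farther than $j\ell$ from $y$. Put $\Delta_j=W_{j-1}-W_j$ and $d_j=e^{i\Delta_j}-1$. For $j\le3$, $\langle\Delta_j^4\rangle\le C\omega^4$. We have the identity

$$e^{iW}=e^{iW_1}+d_1e^{iW_2}+d_1d_2e^{iW_3}+d_1d_2d_3e^{iW_3}.$$

Multiply by $s(y)$ and average. The first three terms factorize by locality, and the last is $O(\omega^3)$.

By reversibility, odd moments vanish. Thus $\langle s\rangle=0$, $\langle sd_1\rangle=i\langle sW\rangle+O(\omega^3)$ and $\langle sd_1d_2\rangle=O(\omega^3)$. With $d=e^{i(\Delta_1+\Delta_2)}-1$ we also have

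$$\langle e^{iW}\rangle-\langle e^{iW_2}\rangle=\langle d\rangle\langle e^{iW_3}\rangle+\langle d\,d_3e^{iW_3}\rangle=O(\omega^2).$$

This proves (6).

For (7), set $\phi(\theta)=\langle e^{i(W+\theta Y)}\rangle$. By (6),

$$\phi'=-\langle Y(W+\theta Y)\rangle\,\phi+O\Big(\int|v|\omega^3\Big).$$

The coefficient of $\phi$ is $O(\int|v|\omega)$. Integrating from $\theta=0$ to $1$ gives (7). ∎

**Results:**

We first determine how the displacement distribution depends on the box. Take $n$ atoms at fixed positions. Let $\Phi_L=\langle\exp(i\sum_a k_a\cdot U_a)\rangle$ and $\kappa^2=\sum_a|k_a|^2$.

**Theorem 1.** *For large $L$ and all wave vectors,*

$$\Big|\Phi_\infty-\Phi_L\,e^{-\varepsilon|\sum_ak_a|^2/2}\Big|\le CL^{-3}e^{-\sigma^2\kappa^2/4}.\qquad(8)$$

*Hence the bulk joint density equals, uniformly up to $O(L^{-3})$, the density of $(U_1+Z,\dots,U_n+Z)$. Here the $U_a$ are displacements in the box, and $Z$ is a single independent Gaussian vector of variance $\varepsilon$ per component. The fourth cumulants in the box and in the bulk differ by $O(L^{-3})$.*

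*Proof.* Rattling multiplies $\Phi_L$ and $\Phi_\infty$ by $e^{-\sigma^2\kappa^2/2}$, and we omit it until the end. Let $W$ be the phase $\sum_a k_a\cdot U_a$ computed with the bulk kernel and with the integral restricted to a ball of radius $L/4$ around the atoms. It has the same law in the box and in the bulk.

In either system, write the full phase as $W+Y$. By (3), $\omega\le C\kappa(1+|y|)^{-2}$. In the bulk, $v$ vanishes in the ball and is $O(\kappa|y|^{-2})$ outside it. In the box, $|v|\le C\kappa(1+|y|)/L^3$ throughout the cell. In both cases

$$\int|v|\omega\le C\kappa^2/L,\qquad\int|v|\omega^3\le C\kappa^4/L^3 .$$

Apply (7) in both systems and eliminate $\langle e^{iW}\rangle$. If $V_L$ denotes the variance of the full phase,

$$\Phi_\infty=e^{-(V_\infty-V_L)/2}\,\Phi_L+O\big(\kappa^4e^{C\kappa^2/L}L^{-3}\big).$$

Expanding the logarithms at small $\kappa$ gives the statement on cumulants. By (5), $V_\infty-V_L=\varepsilon|\sum_a k_a|^2+O(\kappa^2L^{-3})$. The rattling factor absorbs $e^{C\kappa^2/L}$ and the powers of $\kappa$, which gives (8). Fourier inversion gives the statement on densities. ∎

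The product $\alpha_2\langle r^2\rangle^2$ is a contraction of the fourth cumulant. For one atom we therefore obtain, each with error $O(L^{-3})$,

$$\langle r^2\rangle_L=\langle r^2\rangle_\infty-3\varepsilon,\qquad F_{s,L}(k)=F_{s,\infty}(k)\,e^{\varepsilon k^2/2},\qquad \alpha_{2,L}=\frac{\alpha_{2,\infty}}{\big(1-3\varepsilon/\langle r^2\rangle_\infty\big)^2},\qquad(9)$$

where $F_s$ is the self intermediate scattering function. A smaller box thus relaxes more slowly and, if $\alpha_{2,\infty}>0$, is more non-Gaussian. The increase comes entirely from the denominator of $\alpha_2$. This agrees with the observation in ref. [4] that the box reduces continuous motion while barely changing hopping. Taking $\sum_a k_a=0$ in (8) also shows that relative displacements have no $1/L$ correction.

We now turn to the aggregation. It is controlled by two numbers read from the bulk Van Hove function,

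$$\Lambda_\pm=\frac{4\pi r_\pm^2}{p}\,\big|G_s'(r_\pm)\big| .\qquad(10)$$

**Theorem 2.** *For two atoms at a large distance $r$, uniformly in $L\le\infty$,*

$$\big|\Phi_L(k,k')-\Phi_L(k)\Phi_L(k')\,e^{-k\cdot\Gamma_L(\mathbf r)k'}\big|\le Cr^{-3}e^{-\sigma^2\kappa^2/4},\qquad(11)$$

$$A_L^\pm(\mathbf r)=\frac{\Lambda_\pm^2}{18}\,\mathrm{tr}\,\Gamma_L(\mathbf r)^2+O(r^{-3}).\qquad(12)$$

*Proof.* We again omit rattling, and write $\approx$ for equality up to $Cr^{-3}(1+\kappa)^4e^{C\kappa^2/r}$. Let the atoms be at $x$ and $x'$. Let $X$ be the part of $k\cdot U$ coming from within $r/3$ of $x$. Let $Y$ be the part of $k'\cdot U'$ coming from within $r^{1/3}$ of $x$. Define $X'$ and $Y'$ by exchanging the atoms. Then $X+Y$ and $X'+Y'$ are independent.

Let $d$ be the distance from $y$ to the nearer atom. The weight $v$ of the rest of the phase vanishes for $d<r^{1/3}$ and is $O(\kappa(r+d)^{-2})$ elsewhere. Also $\omega\le C\kappa(1+d)^{-2}$. Hence $\int|v|\omega^3\le C\kappa^4r^{-3}$ and $\int|v|\omega\le C\kappa^2/r$. With $V$ the variance of the full phase, (7) gives

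$$\Phi_L(k,k')\approx\langle e^{i(X+Y)}\rangle\langle e^{i(X'+Y')}\rangle\,e^{-[V-\langle(X+Y)^2\rangle-\langle(X'+Y')^2\rangle]/2}.$$

Let $v_Y$ be the weight of $Y$. Since $\langle Y^2\rangle\le C\kappa^2r^{-3}$, (6) gives

$$\langle e^{i(X+Y)}\rangle\approx(1-\langle XY\rangle)\langle e^{iX}\rangle+i\int v_Y:e\;d^3y .$$

Inversion about $x$, combined with the reversal $(h,s)\to(-h,-s)$, preserves $X$ and sends $s(x+z)$ to $-s(x-z)$. So $e(x+z)$ is odd in $z$, and we may replace $v_Y(y)$ by $v_Y(y)-v_Y(x)$. By (3) this difference is $O(\kappa|z|r^{-3})$, while $|e|\le C\kappa^3(1+|z|)^{-6}$. The integral is therefore $\approx0$.

Since $\langle XY\rangle=O(\kappa^2r^{-5/3})$, we obtain

$$\langle e^{i(X+Y)}\rangle\approx\langle e^{iX}\rangle\,e^{-[\langle(X+Y)^2\rangle-\langle X^2\rangle]/2}.$$

Finally, (7) gives $\Phi_L(k)\approx\langle e^{iX}\rangle e^{-[\langle(k\cdot U)^2\rangle-\langle X^2\rangle]/2}$, and the same relations hold for the other atom. On multiplying, the exponents sum to $-k\cdot\Gamma_Lk'$. Restoring rattling gives (11).

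For (12), integrate (11) against the Fourier transforms of $f(U)$ and $f(U')$, and expand $e^{-k\cdot\Gamma_Lk'}$ to second order. The linear term vanishes because $f$ and $\Phi_L(k)$ are even. By cubic symmetry $\langle\partial_i\partial_jf\rangle=\delta_{ij}\langle\Delta f\rangle/3$, where derivatives act on the smooth density by integration by parts. The quadratic term is then $\langle\Delta f\rangle^2\,\mathrm{tr}\,\Gamma_L^2/18$. By Theorem 1 and the divergence theorem, $\langle\Delta f\rangle=4\pi r_\pm^2G_s'(r_\pm)+O(1/L)$. Since $r\le L$, the last error contributes $O(r^{-3})$. ∎

Equation (12) extends the Gaussian $1/r^2$ tail of ref. [10] to non-Gaussian rearrangements and gives its amplitude. We can now treat the protocol of ref. [4], in which the cut-off $R$ is held fixed while $L$ varies.

**Theorem 3.** *At fixed $R$,*

$$I^\pm_\infty(R)-I^\pm_L(R)=\varepsilon\,\Theta_\pm(R)+O(L^{-2}),\qquad(13)$$

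*where $\Theta_\pm$ is the bulk average (14) below. At large $R$, $\Theta_\pm(R)=b\Lambda_\pm^2R^2/18+O(R)$.*

*Proof.* Let $a$ be the bulk threshold, and write $f=f(U)$ and $f'=f(U')$. By (8), a bulk average of a function of $U$ and $U'$ with bounded support becomes the box average, up to $O(L^{-2})$, when $1-\frac\varepsilon2(\nabla+\nabla')^2$ is applied to that function.

Apply this first to $f$. We have $\langle\Delta f\rangle=4\pi a^2G_s'(a)$ and $\langle\partial_af\rangle=4\pi a^2G_s(a)$. Keeping $p$ fixed therefore moves the threshold by $\varepsilon G_s'(a)/2G_s(a)+O(L^{-2})$.

Next apply it to $ff'$, include the threshold shift, and use the symmetry between the two atoms. This gives (13) with

$$\Theta_\pm=\frac1{p^2}\int_{r_0<r<R}\Big[\langle\nabla f\cdot\nabla'f'\rangle+\langle uf'\rangle\Big]d^3r,\qquad u=\Delta f-\frac{G_s'(a)}{G_s(a)}\,\partial_af .\qquad(14)$$

The distribution $u$ is even and has zero mean, so (11) gives $\langle uf'\rangle=O(r^{-2})$. For the other term, the linear part of (11) gives

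$$\langle\nabla f\cdot\nabla'f'\rangle=\frac{\langle\Delta f\rangle^2}{9}\,\mathrm{tr}\,\Gamma_\infty+O(r^{-2}).$$

The integral of $\mathrm{tr}\,\Gamma_\infty$ over the shell is $bR^2/2+O(\ln R)$. ∎

Equations (9) and (13) contain the whole anomaly. Suppose that $\alpha_{2,\infty}>0$ and $\Lambda_->\Lambda_+>0$. Take $R$ large enough and then $L$ large enough. Passing from any box of side at least $2L$ to the box of side $L$ then lowers $\langle r^2\rangle$, raises $\alpha_2$, and lowers both intensities, $I^-$ more than $I^+$. For large $R$, the ratio of the two losses tends to

$$\left(\frac{\Lambda_-}{\Lambda_+}\right)^2=\left(\frac{r_-^2\,G_s'(r_-)}{r_+^2\,G_s'(r_+)}\right)^2.\qquad(15)$$

All of this occurs with $L\gg\ell$, when no rearranging region is truncated.

The ordering of $\Lambda_-$ and $\Lambda_+$ depends on hopping. Let $x_P$ be the $P$-quantile of the modulus of a standard Gaussian vector, and set $\psi(P)=\sqrt{2/\pi}\,x_P^3e^{-x_P^2/2}$. For a Gaussian $G_s$ and $p=0.06$, the ratio (15) equals $[\psi(0.06)/\psi(0.94)]^2\simeq(0.166/0.396)^2\simeq0.18$. A Gaussian liquid thus shows the opposite ordering to silica.

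To include hopping, take $s$ Gaussian and independent of $h$, so that the bulk cage motion is Gaussian with some variance $\sigma_c^2$ per component. Place Poisson-distributed balls of diameter $\ell>r_0$, covering a fraction $\gamma$ of space, with $p<\gamma<1-p$. Give each ball a random priority and a Gaussian jump of variance $\lambda^2$ per component. Let $h(y)$ be the jump of the highest-priority ball covering $y$, and zero if there is none.

This model satisfies our assumptions. Its $G_s$ is a mixture of two Gaussians, so $\alpha_{2,\infty}>0$. As $\lambda\to\infty$, $r_-$ is set by the atoms that do not hop and $r_+$ by those that do. Hence

$$\frac{\Lambda_-}{\Lambda_+}\sim\frac{(1-\gamma)\,\psi\big(p/(1-\gamma)\big)}{\gamma\,\psi(1-p/\gamma)}\,\frac{\lambda^2}{\sigma_c^2}.\qquad(16)$$

The ratio of the losses therefore grows as the fourth power of the jump length divided by the cage size.

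The relative losses also separate when $\lambda\to\infty$ at fixed $R$ and $L$. The most mobile atoms are then selected by $h$ alone, so $I^+_L$ tends to a positive limit independent of $L$. For the least mobile atoms, $1+A^-$ tends to $(1+A^0)(1+A^c)$. Here $A^0$ is the aggregation function of the atoms that do not hop, which is independent of $L$ and vanishes for $r>\ell$. The function $A^c$ is that of the cage motion alone at fraction $p/(1-\gamma)$. By Theorem 3 applied to the cage motion, the loss of $I^-$ stays positive for large $R$ and $L$.

In ref. [4] the ratio $R/L$ ranges from $0.2$ to $0.5$, so we also need the regime where the cut-off is comparable to the box. Put $\delta=b_T-b_L$ and

$$P_1(x)=\int_0^x\Big(1-\xi u+\frac{2\pi}3u^3\Big)^2du,\qquad P_2(x)=\int_0^x\Big(\frac12-\frac{4\pi}{15}u^3\Big)^2du .$$

**Theorem 4.** *Let $\Lambda_\pm\neq0$, and let $L\to\infty$ with $R=xL$ and $0<x\le1/2$. Then $I_\infty^\pm\sim\Lambda_\pm^2(b^2+\delta^2/2)R/216\pi$ and*

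$$\frac{I_L^\pm}{I_\infty^\pm}\to\Omega(x)=\frac{b^2P_1(x)+2\delta^2P_2(x)+E(x)}{(b^2+\delta^2/2)\,x}.\qquad(17)$$

*The remainder satisfies $0\le E(x)\le E_0=0.0112\,b^2+0.0413\,\delta^2$, and $E(x)\le21(2x)^7E_0$ for $x\le1/4$. Moreover $\Omega(x)<1$ for every such $x$.*

*Proof.* By (12),

$$I_L^\pm=\frac{\Lambda_\pm^2}{18}\int_{r<R}\mathrm{tr}\,\Gamma_L^2\,d^3r+O(\ln R).$$

Replace $\Gamma_L$ by the field $\Gamma^0$ with spectrum $(b_TP_T+b_LP_L)/q^2$. By (4) and Parseval's identity, the two fields differ by $O(1)$ in $L^2$, so the replacement costs $O(R^{1/2})$. The same holds in the bulk. By scaling we may now set $L=1$.

Let $B=\sum_{q\ne0}e^{iq\cdot\mathbf r}/q^4$ and $H=-\Delta B$. Then

$$\Gamma^0=\frac b3H\,\mathbb 1+\delta\Big(\nabla\nabla-\frac{\mathbb 1}{3}\Delta\Big)B .$$

The function $H$ is the potential of a periodic unit charge in a neutralizing background. Solving the radial equations for $r\le1/2$ gives the spherical means

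$$\bar H=\frac1{4\pi r}-\frac\xi{4\pi}+\frac{r^2}6,\qquad\bar B=\text{const}-\frac r{8\pi}+\frac{\xi r^2}{24\pi}-\frac{r^4}{120}.$$

The rotational average of $\Gamma^0$ is therefore

$$\bar\Gamma^0=\frac b3\bar H\,\mathbb 1+\delta\Big(\frac1{8\pi r}-\frac{r^2}{15}\Big)\Big(\hat{\mathbf r}\hat{\mathbf r}-\frac{\mathbb 1}3\Big).$$

Averaging over rotations is an orthogonal projection. So $12\pi\int_{r<x}\mathrm{tr}(\Gamma^0)^2$ equals the numerator of (17), with $E(x)=12\pi\int_{r<x}\mathrm{tr}(\Gamma^0-\bar\Gamma^0)^2$, which is nonnegative and nondecreasing. In the bulk only the $1/r$ terms remain, and they give the denominator.

Over the whole cell, Parseval's identity and the lattice sum $\sum_{n\ne0}|n|^{-4}=16.5323$ [16] give

$$12\pi\int\mathrm{tr}(\Gamma^0)^2=0.13330\,(b^2+2\delta^2).$$

Since $P_1(1/2)=0.12217$ and $P_2(1/2)=0.11269$, we obtain $E(1/2)\le E_0$.

The function $B-\bar B$ is biharmonic, and by cubic symmetry it contains only spherical harmonics of degree at least 4. Each component of $\Gamma^0-\bar\Gamma^0$ is thus a sum of orthogonal terms $(\alpha+\beta w^2)w^mY_m$, with $w=2r$ and $m\ge2$.

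In $L^2([0,1],w^{2m+2}dw)$, the angle between $1$ and $w^2$ has sine $2/(2m+5)$. Hence $\|\alpha\|\le(m+\frac52)\|\alpha+\beta w^2\|$. By convexity the same bound holds for $\|\alpha+\beta\theta w^2\|$ when $0\le\theta\le1$. Rescaling $w$ gives, for $x\le1/4$,

$$E(x)\le\max_{m\ge2}\,(m+\tfrac52)^2(2x)^{2m+3}E_0\le21(2x)^7E_0 .$$

Finally, $P_2\le x/4$ and $\delta^2\le b^2$, so $E_0\le0.0525\,b^2$ and it suffices to show $x-P_1(x)>E(x)/b^2$. The function $x-P_1(x)$ is increasing on $[0,1/2]$ and exceeds $0.054$ at $x=0.15$, which settles $x\ge0.15$. For $x\le0.15$ we have $x-P_1\ge2.4x^2$, while $E/b^2\le142x^7$. ∎

For incompressible flow ($b_L=0$), (17) has no free parameter. At the four ratios used in ref. [4], it gives the following bounds.

| $R/L$ | 0.20 | 0.25 | 0.40 | 0.50 |
|---|---|---|---|---|
| $\Omega$ | 0.59–0.60 | 0.52–0.54 | 0.37–0.43 | 0.31–0.36 |

In this limit, keeping $R$ fixed does not remove the effect of the box. About two thirds of the intensity is lost at $R=L/2$. The ratio of the absolute losses of $I^-$ and $I^+$ is again (15).

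It remains to check that Theorem 3 does not depend on how the atoms are selected.

**Proposition 5.** *At fixed $R$, selecting by rank $pN+O(1)$ atoms in each sample changes $I_L^\pm$ by $o(1/L)$.*

*Proof.* We treat the least mobile atoms. Reversing the order treats the most mobile. Let $1_i$ indicate that atom $i$ is selected. For either rule, $I_L$ is a constant plus $p^{-2}\langle\sum c_{ij}1_i1_j\rangle$, where $c_{ij}=1/N\rho g(x_i-x_j)\le C/N$ and the sum runs over pairs with $r_0<r_{ij}<R$. We condition on the positions.

Let $a$ be the fixed threshold in the box, and $a_n$ the $n$-th smallest $|U_i|$, with $n=pN+O(1)$. By (11), covariances of threshold indicators are $O((1+r)^{-2})$. The fraction of atoms below any threshold near $a$ therefore has variance $O(L^{-2})$. Chebyshev's inequality gives $P(|a_n-a|>u)\le C/(Lu)^2$ for $u$ below some fixed $u_0$. At a cost $O(L^{-2})$ we may clamp $a_n$ to $[a-u_0,a+u_0]$, and then $\langle(a_n-a)^2\rangle=O(L^{-2}\ln L)$.

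Let $\Psi_i(a')$ be the probability that $|U_i|\le a'$, given everything except $z_i$. It increases with $a'$ and has bounded derivatives in $a'$ and in $U_i-\sigma z_i$.

Atoms $i$ and $j$ are both among the $n$ slowest exactly when both lie below the $(n-1)$-th smallest displacement of the other atoms. That threshold does not depend on $z_i$ or $z_j$, and it lies in $[a_{n-1},a_{n+1}]$. Thus $\langle1_i1_j\rangle$ lies between the averages of $\Psi_i\Psi_j$ evaluated at $a_{n-1}$ and at $a_{n+1}$. The same argument for one atom gives $N^{-1}\sum\langle\Psi_i(a_n)\rangle=p+O(1/N)$ before clamping.

Let $Q(a')$ be either $N^{-1}\sum\Psi_i$ or $\sum c_{ij}\Psi_i\Psi_j$. Truncating the integral in (1) at distance $d$ changes $U_i$ by $O(d^{-1/2})$ in root mean square. Terms of $Q'(a)$ a distance $d$ apart therefore have covariance at most $Cd^{-1/2}$ times their weights, so $\mathrm{Var}\,Q'(a)=O(L^{-1/2})$. Taylor's formula and the Cauchy-Schwarz inequality give

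$$\langle Q(a_n)\rangle-\langle Q(a)\rangle=\langle a_n-a\rangle\,\langle Q'(a)\rangle+o(1/L).$$

For the first choice of $Q$, the left side is $O(L^{-2})$ and $\langle Q'\rangle$ is bounded below. Hence $\langle a_n-a\rangle=o(1/L)$. The second choice, used at $n-1$ and $n+1$, proves the claim. ∎

To estimate the size of the effect, take $T=3100$ K and the moduli of silica glass, $\mu\simeq31$ GPa and $M\simeq78$ GPa. Elasticity alone then gives $3\varepsilon\simeq0.075$ Å$^2$ at $L=20$ Å. For a bulk mean square displacement of 1 Å$^2$, (9) raises $\alpha_2$ by about 17%. Creep increases $\varepsilon$ further.

**Conclusion:**

For local rearrangements in an elastic medium, a periodic box removes a Gaussian translation shared by neighboring atoms. This one mechanism slows the relaxation, raises $\alpha_2$ and, for large cut-offs, lowers both aggregation intensities. The least mobile atoms lose more when the Van Hove function has a narrow cage peak and a broad hopping tail. The behavior reported as anomalous in ref. [4] thus follows from laws (9), (13) and (17). Since it occurs for boxes much larger than any rearranging region, the size at which $\alpha_2$ starts to change need not measure a cooperative length.

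The theorems concern model (1) and large boxes. We have not derived this model from an atomistic potential or fitted the data of ref. [4], whose smallest boxes need not be asymptotic. The model excludes long-range triggering of events and any size dependence of the local rates [5]. Such effects may dominate in small boxes, where size dependences steeper than $1/L$ [17] or of the opposite sign [18] have been reported in other liquids. Theorem 1 gives a direct test: a $1/L$ drift of $\alpha_2\langle r^2\rangle^2$, or of the distribution of relative displacements, would reveal physics outside the model.
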